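\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tF}{\widetilde{F}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}

\title[Fano hosts with one singular point]{Every smooth projective variety has a Fano host\\ with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal asked whether the derived category of every smooth projective variety $Y$ embeds into that of a smooth Fano variety. We prove that the answer is yes if one singular point is allowed. The Fano variety can be taken of dimension $\dim Y+4$, and $D^b(Y)$ is an admissible subcategory supported in its smooth locus.

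In larger dimension, the Fano variety can be chosen rational, with a rational singularity. For abelian, Calabi-Yau and holomorphic symplectic varieties, it can be chosen log canonical. If quotient singularities are also allowed, dimension $\dim Y+2$ suffices, and this is optimal when $p_g(Y)>0$.

The singular point is not log terminal, so the question for smooth Fano varieties remains open.
\end{abstract}
\maketitle

\section{Introduction}

The derived category of a Fano variety often has a component equivalent to the derived category of a very different variety, such as a curve of high genus or a K3 surface. It is natural to wonder whether there is any restriction on the varieties which appear in this way. Bondal posed this problem in 2011 (cf.\ \cite{BBF}).

\begin{ques}\label{q.bondal} \emph{(Fano visitor problem)}\\
Does the derived category $D^b(Y)$ of an arbitrary smooth projective variety admit a fully faithful functor to $D^b(X)$ for some smooth Fano variety $X$?
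\end{ques}

When it does, $Y$ is called a \emph{Fano visitor} and $X$ a \emph{Fano host}.

The known Fano visitors belong to special classes. They include curves \cite{BO,FK,Nar}, their symmetric powers and Jacobians \cite{LM}, complete intersections \cite{KKLL}, general Enriques surfaces \cite{Kuz}, varieties of lines on cubics \cite{BFR}, and K3 surfaces of Picard number one and genus $g\not\equiv 3 \pmod 4$ \cite{Ara}. A general approach is suggested by Tevelev's conjecture that the blow-up of projective space along a sufficiently positive embedding of $Y$ is log Fano (see \cite{Ara}).

Kiem and Lee \cite{KL} proposed to allow singularities. They constructed Fano orbifolds whose derived categories contain those of weighted complete intersections and of many quotient varieties. They also proved that a smooth Fano host of an $n$-fold with $h^{n,0}\neq0$ has dimension at least $n+2$, and that this bound is attained for general complete intersection Calabi-Yau varieties.

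In this paper, we give a construction which applies to every $Y$. As in \cite[Definition 2.1]{KL}, a \emph{Fano variety} is a normal projective variety with ample $\QQ$-Cartier anticanonical divisor. We call it a \emph{normal Fano host} of $Y$ if its derived category contains $D^b(Y)$ as an admissible subcategory supported in the smooth locus. Our main result is the following.

\begin{theo}\label{t.main} (Theorem \ref{t.one})
Every smooth projective variety of dimension $n$ has a normal Fano host of dimension $n+4$ with exactly one singular point.
\end{theo}

By increasing the dimension, we can improve both the host and the point.

\begin{theo} (Theorem \ref{t.rational})
Every smooth projective variety has a normal Fano host which is a rational variety, has exactly one singular point, and has a rational singularity at that point.
\end{theo}

The point can moreover be made arbitrarily close to log canonical, in a sense made precise in Theorem \ref{t.rational}. For varieties with trivial canonical class it can be made log canonical.

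\begin{theo} (Theorem \ref{t.lc})
Let $Y$ be a smooth projective $n$-fold such that $|-2K_Y|$ is base point free, for instance an abelian, Calabi-Yau or holomorphic symplectic variety. Then $Y$ has a log canonical normal Fano host of dimension $n+4$ with exactly one singular point.
\end{theo}

Next we allow the quotient singularities considered in \cite{KL}. The dimension $n+2$, found there for Calabi-Yau complete intersections, then works for all varieties.

\begin{theo} (Theorem \ref{t.small} and Proposition \ref{p.lower})
Every smooth projective variety $Y$ of dimension $n>0$ has a normal Fano host of dimension $n+2$ which, away from one point, has only transversal $\frac13(1,1)$ singularities. If $h^{n,0}(Y)\ne0$, then $Y$ has no normal Fano host of smaller dimension.
\end{theo}

These results fall short of answering Question \ref{q.bondal}, and they do not answer its orbifold version \cite[Question 1.6]{KL}. Our special point is never log terminal. In \S\ref{s.disc} we explain why the construction cannot remove it.

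The proof has two steps. Let $V$ be a smooth connected divisor on a smooth projective variety $P$ such that $-K_P-2V$ is ample. We first show that $P\setminus V$ is an open subset of a Fano variety with at most one singular point. We then observe that such pairs $(P,V)$ exist as projective bundles over any base, with a copy of $D^b(Y)$ supported in $P\setminus V$. It is essential that the coefficient of $V$ exceeds $1$: for a log canonical pair over a curve, the relative anticanonical class is never ample \cite[Theorem 3.1]{ADK}.

Two ingredients are borrowed. Making a divisor contractible by blowing up an ample divisor in it is a classical device (cf.\ \cite{Gra,Kol}). Here we choose the weights and the center so that the contraction is Fano. The embedding of $D^b(Y)$ is the functor attached to the exceptional locus of a standard flip \cite{BO,BFR}.

\medskip
\noindent\textbf{Notation}. We work over $\CC$. We write $D^b(X)$ for the bounded derived category of coherent sheaves and $\PP E$ for the bundle of lines in a vector bundle $E$. We identify line bundles with divisor classes, and we omit pullbacks along projections.

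\section{Preliminaries}

\subsection{Singularities and vanishing}

We follow \cite{KM} for the notions of log canonical and Kawamata log terminal (klt) pairs. A variety with quotient singularities is $\QQ$-factorial and klt, and it has rational singularities. We need the Kawamata-Viehweg vanishing theorem in the following form.

\begin{theo}\cite[Theorem 1-2-5, Remark 1-2-6]{KMM}\label{t.KV}
Let $(W,\Delta)$ be a projective $\QQ$-factorial klt pair, and let $D$ be an integral Weil divisor such that $D-K_W-\Delta$ is nef and big. Then $H^i(W,\cO_W(D))=0$ for $i>0$. Also $R^ig_*\cO_W(D)=0$ for $i>0$ and every birational morphism $g$ from $W$ to a projective variety.
\end{theo}

\subsection{A weighted blow-up}\label{s.blow}

Let $V$ be a smooth divisor on a smooth projective variety $P$. Let $F$ be an effective divisor such that the scheme $B=F\cap V$ is a nonempty smooth divisor in $V$. For an odd integer $q>0$, let
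$$\sigma:\tX\longrightarrow P$$
be the normalized blow-up of the ideal $\cO_P(-2V)+\cO_P(-qF)$. Let $E$ be the reduced exceptional divisor, and let $\tV,\tF$ be the strict transforms of $V,F$.

\begin{lemm}\label{l.blow}
\begin{enumerate}
\item We have $\sigma^*V=\tV+qE$, $\sigma^*F=\tF+2E$ and $K_{\tX}=\sigma^*K_P+(q+1)E$.
\item The divisors $\tV$ and $\tF$ are disjoint. Every fiber of $E\to B$ is an irreducible curve which meets $\tV$ and is not contained in it.
\item The variety $\tX$ has quotient singularities. The pair $(\tX,c\tV)$ is klt for $c<1$ and log canonical for $c=1$.
\item If $q=1$, then $\tX\setminus\tV$ is smooth. If $q=3$, then its singular locus is $E\cap\tF$, with transversal type $\frac13(1,1)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Near a point of $B$, local equations $t$ of $V$ and $b$ of $F$ define a smooth morphism to $\mathbb{A}^2$. There $\sigma$ is the base change of the normalized blow-up of $(t^2,b^q)$. This is the toric surface with rays $(1,0)$, $(q,2)$, $(0,1)$, which correspond to $\tV$, $E$, $\tF$. The vector $(q,2)$ is primitive because $q$ is odd. Statements (1)--(3) follow from this toric description. The only torus-fixed point outside $\tV$ corresponds to the cone spanned by $(q,2)$ and $(0,1)$. This cone is smooth for $q=1$ and has type $\frac13(1,1)$ for $q=3$.
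\end{proof}

\subsection{Admissible subcategories}

A full triangulated subcategory is \emph{admissible} if its inclusion has both adjoints. It is then a component of a semiorthogonal decomposition.

\begin{theo}\cite{Orl}\label{t.orlov}
Let $S$ be the blow-up of a smooth projective variety along a smooth subvariety $Y$ of codimension at least $2$. Then $D^b(Y)$ is equivalent to an admissible subcategory of $D^b(S)$.
\end{theo}

The next lemma is well known for smooth $X$ (cf.\ \cite{BO,BFR}). We include the proof to show that singularities elsewhere on $X$ do no harm.

\begin{lemm}\label{l.flip}
Let $A$ be a line bundle on a smooth projective variety $S$, and let $1\le r\le m$. Put $Z=S\times\PP^m$ and $N=(A\boxtimes\cO(-1))^{\oplus r}$. Suppose that the total space of $N$ is an open subset of a projective variety $X$. Let $i:Z\to X$ be the zero section and $p:Z\to S$ the projection. Then
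$$i_*p^*:D^b(S)\longrightarrow D^b(X)$$
is fully faithful with admissible image.
\end{lemm}
\begin{proof}
The map $i$ is a regular closed embedding. Hence $Li^*$ and $i^!=Li^*(-)\otimes\det N[-r]$ preserve bounded coherent complexes. So $i_*p^*$ has the right adjoint $Rp_*i^!$ and the left adjoint $Rp_*(Li^*(-)\otimes\omega_{Z/S})[m]$.

We may compute $i^!i_*$ on the total space of $N$. The Koszul resolution of the zero section gives
$$i^!i_*\mathcal{G}\cong\bigoplus_{j=0}^r\mathcal{G}\otimes\wedge^jN[-j],$$
and the unit of adjunction is the inclusion of the term $j=0$. For $1\le j\le r$, the bundle $\wedge^jN$ is a sum of copies of $A^{\otimes j}\boxtimes\cO(-j)$. Since $r\le m$, we have $Rp_*\wedge^jN=0$. Also $Rp_*\cO_Z=\cO_S$. Therefore the unit $\mathrm{id}\to Rp_*i^!i_*p^*$ is an isomorphism.
\end{proof}

\subsection{Fano visitor problem}

\begin{defi}
A \emph{normal Fano host} of a smooth projective variety $Y$ is a Fano variety $X$ together with a fully faithful exact functor $\Phi:D^b(Y)\to D^b(X)$ such that the image of $\Phi$ is admissible and all its objects are supported in the smooth locus of $X$.
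\end{defi}

In particular the image of $\Phi$ consists of perfect complexes. For smooth $X$ both conditions on the image are automatic \cite{BB}, and we recover the usual notion of a Fano host.

\section{Fano compactifications}\label{s.comp}

In this section we modify a variety along a divisor so that it becomes Fano.

\begin{prop}\label{p.comp}
Let $P$ be a smooth projective variety of dimension at least $2$, and let $V\subset P$ be a smooth connected divisor. Let $q>0$ be an odd integer and $k>0$ a rational number. Suppose that
\begin{enumerate}
\item[(a)] the $\QQ$-divisor $M=-K_P-(1+\frac1q)V$ is ample, and
\item[(b)] there is an effective integral divisor $F\sim_\QQ kM+\frac2qV$ such that the scheme $B=F\cap V$ is a nonempty smooth divisor in $V$.
\end{enumerate}
Let $\sigma:\tX\to P$ be as in \S\ref{s.blow}. Then there is a birational morphism $\pi:\tX\to X$ to a Fano variety which contracts $\tV$ to a point $x$ and maps $\tX\setminus\tV$ isomorphically onto $X\setminus\{x\}$. Moreover
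\begin{equation}\label{e.disc}
K_{\tX}+\Big(1+\frac{k-2}{qk}\Big)\tV=\pi^*K_X .
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{l.blow}(1), the divisor $E$ cancels in the two formulas
\begin{align}
-K_{\tX}&=\sigma^*M+\Big(1+\frac1q\Big)\tV,\label{e.K}\\
\tF&\sim_\QQ k\,\sigma^*M+\frac2q\,\tV.\label{e.F}
\end{align}

Let $l>0$ be sufficiently divisible. The base locus of $|l\tF|$ is contained in $\tF$. By \eqref{e.F} it is also contained in $\tV$, because $\sigma^*M$ is semiample. Since $\tF\cap\tV=\emptyset$, the system $|l\tF|$ is base point free. Its Stein factorization is a morphism $\pi:\tX\to X$ to a normal projective variety, with connected fibers, such that $\tF\sim_\QQ\pi^*H$ for an ample $\QQ$-Cartier divisor $H$.

As $\tV$ is connected and disjoint from $\tF$, it is mapped to a point $x$. Let $C$ be an irreducible curve not contained in $\tV$. Both terms of
$$\tF\cdot C=k\,\sigma^*M\cdot C+\frac2q\,\tV\cdot C$$
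are nonnegative. The first is positive if $\sigma(C)$ is a curve. Otherwise $C$ is a fiber of $E\to B$, and the second is positive by Lemma \ref{l.blow}(2). So $\pi$ does not contract $C$. Since the fibers are connected, $\pi^{-1}(x)=\tV$ and all other fibers are points. By Zariski's main theorem, $\pi$ is an isomorphism over $X\setminus\{x\}$.

Pushing forward \eqref{e.K} and \eqref{e.F}, we obtain
$$-K_X=\pi_*\sigma^*M\sim_\QQ\frac1k\,\pi_*\tF\sim_\QQ\frac1kH.$$
Thus $-K_X$ is $\QQ$-Cartier and ample. Pulling back gives $-\pi^*K_X\sim_\QQ\sigma^*M+\frac2{qk}\tV$. Together with \eqref{e.K}, this proves \eqref{e.disc} up to $\QQ$-linear equivalence. The two sides of \eqref{e.disc} differ by a multiple of $\tV$, so they are equal.
\end{proof}

\begin{coro}\label{c.sing}
In Proposition \ref{p.comp}, the following hold.
\begin{enumerate}
\item $P\setminus V$ is an open subset of $X\setminus\{x\}$.
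\item $X\setminus\{x\}$ is smooth if $q=1$. It has only transversal $\frac13(1,1)$ singularities if $q=3$.
\item $X$ is log terminal at $x$ if and only if $k<2$, and $X$ is log canonical if and only if $k\le2$. In particular $x$ is singular if $k\ge2$.
\end{enumerate}
\end{coro}
\begin{proof}
We have $P\setminus V\cong\tX\setminus(\tV\cup E)$. The rest follows from Lemma \ref{l.blow} and \eqref{e.disc}.
\end{proof}

\begin{exam}
Let $V$ be a line in $P=\PP^2$ and let $q=1$. If $F$ is a general cubic, then $k=1$ and $X$ is a cubic surface with a $D_4$ point. If $F$ is a general quartic, then $k=2$ and $X$ is a Fano surface with one strictly log canonical point.
\end{exam}

We can also decide when the singularity is rational.

\begin{prop}\label{p.rat}
In Proposition \ref{p.comp}, for every $i>0$ the sheaf $R^i\pi_*\cO_{\tX}$ has length $h^i(P,\cO_P)$. Hence $X$ has rational singularities if and only if $H^i(P,\cO_P)=0$ for all $i>0$.
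\end{prop}
\begin{proof}
Let $e=\lfloor1+\frac1q\rfloor$ and $\Delta=(1+\frac1q-e)\tV$. The pair $(\tX,\Delta)$ is klt. By \eqref{e.K}, the divisor $-e\tV-K_{\tX}-\Delta=\sigma^*M$ is nef and big. So by Theorem \ref{t.KV} the ideal sheaf $\cO_{\tX}(-e\tV)$ has no higher cohomology and no higher direct images under $\pi$.

Let $D$ be the subscheme defined by this ideal. It is supported on $\pi^{-1}(x)$. The two long exact sequences give, for $i>0$,
$$(R^i\pi_*\cO_{\tX})_x\cong H^i(D,\cO_D)\cong H^i(\tX,\cO_{\tX}).$$
Since $\tX$ has rational singularities, the last group is $H^i(P,\cO_P)$. For the same reason, $X$ has rational singularities exactly when $R^i\pi_*\cO_{\tX}=0$ for all $i>0$.
\end{proof}

\section{Construction of hosts}

\subsection{A projective bundle}

Let $S$ be a smooth projective variety and $A$ a globally generated line bundle on $S$. Fix integers $1\le r\le m$. Put
$$Z=S\times\PP^m,\qquad N=(A\boxtimes\cO(-1))^{\oplus r},\qquad P=\PP(N\oplus\cO_Z),\qquad V=\PP N.$$
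Then $P\setminus V$ is the total space of $N$, and $V=S\times\PP^m\times\PP^{r-1}$.

\begin{prop}\label{p.host}
Let $q>0$ be an odd integer with $qr>1$, and let $k\ge2$ be rational. Put $\delta=(k-2)/q$. Suppose that
\begin{enumerate}
\item $A-qK_S$ is ample,
\item $\delta A-kK_S\sim_\QQ G$ for a globally generated line bundle $G$ on $S$, and
\item $\alpha=k(m+1)-\delta$ and $\beta=kr-\delta$ are positive integers.
\end{enumerate}
Then $(P,V)$ satisfies the hypotheses of Proposition \ref{p.comp}. The resulting variety $X$ is a normal Fano host of $S$ of dimension $\dim S+m+r$.
\end{prop}
\begin{proof}
Let $h$ be the hyperplane class of $\PP^m$ and let $\xi$ be the class of $\cO_P(1)$. The inclusion $\cO_P(-1)\subset N\oplus\cO_Z$ gives fiber coordinates $x_1,\dots,x_r$ of class $\zeta=\xi+A-h$ and $t$ of class $\xi$. We have $V=\{t=0\}$, and the relative Euler sequence gives
$$-K_P=-K_S+(m+1)h+r\zeta+\xi.$$

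We first check (a). The class $\eta=\xi+A=\zeta+h$ is ample over $Z$. It is globally generated, by the sections in $x_j\cdot H^0(\PP^m,h)$ and $t\cdot H^0(S,A)$. We have
\begin{align*}
M&=-K_S+(m+1)h+r\zeta-\frac1q\,\xi\\
&=\frac1q(A-qK_S)+(m+1-r)h+\Big(r-\frac1q\Big)\eta .
\end{align*}
The sum of the first two terms in the last line is pulled back from an ample class on $Z$. The third term is nef and ample over $Z$. Hence $M$ is ample.

Next we check (b). Using $\xi=\zeta-A+h$, we find
\begin{align*}
kM+\frac2qV&\sim_\QQ-kK_S+k(m+1)h+kr\zeta-\delta\xi\\
&\sim_\QQ G+\alpha h+\beta\zeta .
\end{align*}
Let $F$ be the zero divisor on $P$ of a general element of
$$H^0(S,G)\otimes H^0(\PP^m,\cO(\alpha))\otimes\mathrm{Sym}^\beta\langle x_1,\dots,x_r\rangle .$$
These sections have no common zero on $V$. By Bertini's theorem $F\cap V$ is a smooth divisor in $V$. It is nonempty since $\alpha>0$.

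By Corollary \ref{c.sing}(1), the total space of $N$ is open in $X$. It lies in the smooth locus, so Lemma \ref{l.flip} shows that $X$ is a normal Fano host of $S$.
\end{proof}

\subsection{Arbitrary varieties}

It remains to choose the parameters. The case $d=1$ of the next theorem is Theorem \ref{t.main}.

\begin{theo}\label{t.one}
Let $S$ be a smooth projective variety of dimension $n$ and let $d\ge1$ be an integer. Then $S$ has a normal Fano host $X$ with the following properties.
\begin{enumerate}
\item $X$ has dimension $n+3d+1$ and is birational to $S\times\PP^{3d+1}$.
\item $X$ has exactly one singular point.
\item The singularity is rational if and only if $H^i(S,\cO_S)=0$ for all $i>0$.
\item There is a projective birational morphism $\pi:\tX\to X$, whose exceptional locus is a prime divisor $\tV$, such that $(\tX,\tV)$ is log canonical and
$$K_{\tX}+\Big(1+\frac1{2d+1}\Big)\tV=\pi^*K_X.$$
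\end{enumerate}
\end{theo}
\begin{proof}
Take
$$q=1,\qquad r=d+1,\qquad m=2d,\qquad k=2+\frac1d,$$
so that $r\le m$ and $\delta=1/d$. Choose a very ample $G$ so positive that $G+2K_S$ is ample and $A=dG+(2d+1)K_S$ is globally generated. Then
$$A-K_S=d(G+2K_S),\qquad\delta A-kK_S=G,\qquad\alpha=4d+4,\qquad\beta=2d+3.$$
So Proposition \ref{p.host} applies and gives a normal Fano host $X$ birational to $P$. This proves (1). Statement (2) follows from Corollary \ref{c.sing}. Statement (3) follows from Proposition \ref{p.rat}, because $H^i(P,\cO_P)=H^i(S,\cO_S)$. Statement (4) follows from \eqref{e.disc} and Lemma \ref{l.blow}(3).
\end{proof}

\begin{theo}\label{t.rational}
Every smooth projective variety $Y$ has a normal Fano host $X$ which is a rational variety with exactly one singular point, and whose singularity is rational. For any given $d\ge1$, we can also require property (4) of Theorem \ref{t.one}.
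\end{theo}
\begin{proof}
Embed $Y$ in a projective space with codimension at least $2$, and let $S$ be the blow-up along $Y$. Then $S$ is rational and $H^i(S,\cO_S)=0$ for $i>0$. Let $X$ be the host of $S$ given by Theorem \ref{t.one}. By Theorem \ref{t.orlov}, it is also a normal Fano host of $Y$.
\end{proof}

The theorem applies equally to any admissible subcategory of $D^b(Y)$. Bergh, Lunts and Schn\"urer \cite{BLS} proved that the derived category of a smooth proper Deligne-Mumford stack over $\CC$ is an admissible subcategory of that of a smooth projective variety. So we obtain the following.

\begin{coro}
The derived category of every smooth proper Deligne-Mumford stack is an admissible subcategory of $D^b(X)$ for a rational Fano variety $X$ whose only singularity is one rational singular point.
\end{coro}

With $q=3$ we can lower the dimension.

\begin{theo}\label{t.small}
Every smooth projective variety $Y$ of dimension $n$ has a normal Fano host of dimension $n+2$ which, away from one point, has only transversal $\frac13(1,1)$ singularities.
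\end{theo}
\begin{proof}
Take $S=Y$, $q=3$, $r=m=1$ and $k=5$, so that $\delta=1$. Choose a very ample $G$ such that $G+2K_Y$ is ample and $A=G+5K_Y$ is globally generated. Then
$$A-3K_Y=G+2K_Y,\qquad\delta A-kK_Y=G,\qquad\alpha=9,\qquad\beta=4.$$
We conclude by Proposition \ref{p.host} and Corollary \ref{c.sing}(2).
\end{proof}

\subsection{Calabi-Yau and abelian varieties}

When $k=2$, condition (2) of Proposition \ref{p.host} does not involve $A$. It becomes a condition on the variety itself.

\begin{theo}\label{t.lc}
Let $Y$ be a smooth projective variety of dimension $n$ such that $|-2K_Y|$ is base point free. Then $Y$ has a log canonical normal Fano host of dimension $n+4$ with exactly one singular point. It also has a log canonical normal Fano host of dimension $n+2$.
\end{theo}
\begin{proof}
Take $S=Y$ and $k=2$, so that $\delta=0$, and let $G=-2K_Y$. Take $(q,r,m)=(1,2,2)$ for the first statement and $(3,1,1)$ for the second. Choose a very ample $A$ such that $A-qK_Y$ is ample. Since $\alpha=2m+2$ and $\beta=2r$, Proposition \ref{p.host} applies. Corollary \ref{c.sing} gives the assertions on singularities.
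\end{proof}

\begin{exam}
Every K3, Enriques or abelian surface has a log canonical normal Fano host of dimension $6$ with one singular point. No condition on the Picard lattice or the polarization is needed.
\end{exam}

\section{Fourier-Mukai transforms and a lower bound}

In this section we show that the dimension in Theorem \ref{t.small} is optimal. For smooth hosts the bound is due to Kiem and Lee.

\begin{prop}\cite[Corollary 1.4]{KL}\label{p.KL}
If $Y$ is a smooth projective variety of dimension $n>0$ with $h^{n,0}(Y)\neq0$, then every smooth Fano host of $Y$ has dimension at least $n+2$.
\end{prop}

Their proof combines the cohomological Fourier-Mukai transform with Kodaira vanishing. For a singular host, we use the condition on supports in place of Kodaira vanishing.

\begin{prop}\label{p.lower}
If $Y$ is a smooth projective variety of dimension $n>0$ with $h^{n,0}(Y)\ne0$, then every normal Fano host $X$ of $Y$ has dimension at least $n+2$.
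\end{prop}
\begin{proof}
Suppose that $\dim X\le n+1$. By Proposition \ref{p.KL}, $X$ is singular. The category $D^b(Y)$ has a classical generator \cite{BB}. Hence all objects in its image are supported in one closed subset $T\subset X$ contained in the smooth locus.

Let $W\to X$ be a projective resolution which is an isomorphism over the smooth locus. We obtain a fully faithful functor $\Phi:D^b(Y)\to D^b(W)$ whose image is supported in the proper closed subset $T\subset W$. By Orlov's representability theorem \cite[Theorem 5.14]{Huy}, $\Phi$ is a Fourier-Mukai transform. Its kernel restricts to $\Phi(\cO_y)$ on $\{y\}\times W$, so it is supported in $Y\times T$. The kernel of the right adjoint $\Psi$ is its dual, up to a shift and a line bundle \cite[Proposition 5.9]{Huy}, and so has the same support. Since $\Psi\circ\Phi\cong\mathrm{id}$, the induced maps on cohomology satisfy $\Psi^H\circ\Phi^H=\mathrm{id}$.

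Choose a divisor in $W$ containing $T$, and let $j:T'\to W$ be the disjoint union of resolutions of its components. Then $\dim T'\le n$. The Mukai vectors of the two kernels are classes of rational algebraic cycles supported in $Y\times T$ \cite[Chapter 18]{Ful}. Such cycles are pushforwards of rational cycles on $Y\times T'$. By the projection formula,
$$\Phi^H=j_*\circ u,\qquad\Psi^H=v\circ j^*,$$
where $u$ and $v$ are induced by algebraic cycles on $Y\times T'$.

Let $0\ne\omega\in H^{n,0}(Y)$. An algebraic correspondence preserves the difference of the two Hodge indices. As $\dim T'\le n$, it follows that $u(\omega)\in H^{n,0}(T')$. Hence
$$j^*j_*u(\omega)\in H^{n+1,1}(T')=0.$$
This gives $\omega=\Psi^H\Phi^H(\omega)=0$, a contradiction.
\end{proof}

\begin{coro}
If $Y$ is a smooth projective variety of dimension $n>0$ with $h^{n,0}(Y)\ne0$, then the smallest dimension of a normal Fano host of $Y$ is exactly $n+2$.
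\end{coro}

\section{Discussions}\label{s.disc}

\subsection{Log terminal hosts}

In the setting of Proposition \ref{p.comp}, adjunction gives
$$K_V+\frac12B\sim_\QQ\Big(\frac k2-1\Big)M|_V.$$
The point $x$ is log terminal only for $k<2$. In that case $(V,\frac12B)$ is a klt log Fano pair, so $V$ is rationally connected \cite{Zh}. Since $V$ maps onto $S$ in our construction, the method cannot give a log terminal point unless $S$ is rationally connected. Blowing up projective space along $Y$ makes $S$ rational. But the condition $k<2$ would still require $S\times\PP^m\times\PP^{r-1}$ to be log Fano, which leads back to the situation of Tevelev's conjecture. The following question lies between our results and Question \ref{q.bondal}.

\begin{ques}
Does every smooth projective variety have a log canonical normal Fano host? Does every abelian variety have a log terminal one?
\end{ques}

\subsection{Isolated singularities}

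For $h^{n,0}(Y)\ne0$, Theorem \ref{t.main} and Proposition \ref{p.lower} place the smallest dimension of a normal Fano host with at most one singular point between $n+2$ and $n+4$.

\begin{ques}
Which of the values $n+2$, $n+3$ and $n+4$ occur?
\end{ques}

\end{document}
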